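# Cremona equivalence of singular quartic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two quartic surfaces with rational double points and total Milnor number at least 12 are Cremona equivalent as soon as they are birationally isomorphic. More generally, this holds for quartic models of a K3 surface of Picard number at least 13, provided that neither is smooth or has a single singular point of type $A_1$ or $A_2$. The Cremona transformations come from Kneser's neighbor steps between elliptic pencils. We also solve Gizatullin's problem for a very general Kummer or Hessian quartic: every birational map between quartic models of such a surface is induced by a Cremona transformation of $\mathbb P^3$.

## 0. Introduction

Let $Q$ and $Q'$ be quartic surfaces in $\mathbb P^3$ over $\mathbb C$ whose minimal resolutions are the same K3 surface $X$. They are called *Cremona equivalent* if some Cremona transformation of $\mathbb P^3$ maps $Q$ birationally onto $Q'$. One can ask whether this is the case, and whether a given birational map $Q\dashrightarrow Q'$ is induced by a Cremona transformation. For $Q=Q'$ the second question is known as Gizatullin's problem (see [Og1]).

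In codimension at least 2 birational subvarieties are always Cremona equivalent [MP]. For smooth quartics of Picard number 2, K. Oguiso showed that both questions can have a negative answer ([Og1], [Og2]). Gizatullin's problem in Picard number 2 was treated in [APZ], and general quartics with one point of type $A_1$ or $A_2$ were studied in [ACM]. T. Ducat [Du] classified, up to volume preserving equivalence, the log canonical pairs $(\mathbb P^3,Q)$ in which $Q$ has singularities worse than rational double points.

Here we consider quartics with rational double points and large Picard number $\rho$. We show that $Q$ and $Q'$ are Cremona equivalent if $\rho\ge 13$ and each of them has two singular points, or a singular point not of type $A_1$ or $A_2$, or a pair of skew lines (Theorem 4.1). There is no restriction on the discriminant of the Picard lattice. For example, genus 2 curves whose Jacobians are isomorphic as unpolarized abelian surfaces have Cremona equivalent Kummer quartics. For arbitrary smooth quartics the conclusion fails in every Picard number $\rho\geq 2$. For a very general Kummer or Hessian surface we prove more: every birational map between any two quartic models extends to $\mathbb P^3$ (Theorem 6.3). In particular, this applies to the switches and to Keum's automorphisms [Ke] of the Kummer quartic.

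We attach to each elliptic pencil with a divisor of fibre degree 2 a Cremona class of models of $X$ in $\mathbb P^3$. Two pencils with intersection number 2 define the same class. Passing from one such pencil to the other is the 2-neighbor step used by N. Elkies and A. Kumar to compute Weierstrass equations (see [Ku]). Following M. Kneser [Kn], we apply strong approximation to show that these steps connect all such pencils up to automorphisms. For Kummer and Hessian surfaces we then check that the class is fixed by the generators of $\operatorname{Aut}(X)$ which were found by means of the Leech lattice in [Ko], [Oh] and [DK]. We do not know whether the bound 13 is the best possible.

## 1. Some known facts

Let $X$ be a projective K3 surface and $S$ its Picard lattice. A *root* is a vector of square $-2$, and $W(S)$ is the group generated by the reflections in roots. We write $U$ for the hyperbolic plane, $M_p=M\otimes\mathbb Z_p$, and $A(M)=M^*/M$. The following facts are standard (see [Huy]).

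(1) A quartic $Q$ birational to $X$ has only rational double points, and $X$ is its minimal resolution. The pull-back $h$ of the hyperplane class is nef and $h^2=4$. The surface $Q$ is singular if and only if some root is orthogonal to $h$.

(2) Let $Z$ be the fundamental cycle of a singular point of $Q$. The projection from this point is a morphism $X\to\mathbb P^2$ of degree 2, given by the class $D=h-Z$ with $D^2=2$.

(3) Let $f$ be a primitive isotropic vector in the closure of the positive cone. Its $W(S)$-orbit contains a unique nef vector $\bar f$, and $f-\bar f$ is effective or zero. The system $|\bar f|$ is an elliptic pencil, possibly without a section. Two different elliptic pencils have intersection number at least 2.

(4) (Torelli theorem.) An isometry of $S$ which preserves the positive cone and acts trivially on $A(S)$ is the product of an element of $W(S)$ and an isometry induced by an automorphism of $X$.

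Let $\mathcal E$ be the set of vectors $f$ as in (3) such that $2\in f\cdot S$. Let $\mathcal J\subset\mathcal E$ consist of those with $f\cdot S=\mathbb Z$.

## 2. Double planes and elliptic pencils

A *model* of $X$ is a rational map $\phi:X\dashrightarrow\mathbb P^3$ which is birational onto its image. For example, any three generators of the field $F=\mathbb C(X)$ define a model. Two models $\phi,\phi'$ are in the same *class* if $\phi'=\Phi\circ\phi$, where $\Phi$ is a Cremona transformation which is a local isomorphism at the generic point of $\phi(X)$.

The group $\operatorname{Aut}(X)$ acts on the set of classes. A quartic $Q$ with a resolution $X\to Q$ has a class $c(Q)$. The stabilizer of $c(Q)$ consists of the birational automorphisms of $Q$ induced by Cremona transformations. Two quartics are Cremona equivalent if and only if their classes lie in the same orbit.

By a *plane* in $F$ we mean a subfield $F_0=\mathbb C(x,y)$ with $[F:F_0]=2$.

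**Lemma 2.1.** *The class of the model $(x,y,z)$, where $z\in F\setminus F_0$, depends only on the plane $F_0$.*

*Proof.* Let $(x',y',z')$ be another choice. Then $(x,y)\mapsto(x',y')$ is birational, and $z'=a+bz$ with $a,b\in F_0$, $b\ne0$. These formulas define a birational transformation of $\mathbb A^3$. It is an open embedding on $B\times\mathbb A^1$ for some dense open $B\subset\mathbb A^2$. Since $X$ dominates $\mathbb A^2$, this set contains the generic point of its image. ∎

Denote this class by $c(F_0)$. Let $f\in\mathcal E$, and let $t$ be a parameter of the pencil $|\bar f|$. The generic fibre carries a line bundle of degree 2, and hence a function $x$ of degree 2. Thus $\mathbb C(t,x)$ is a plane.

**Lemma 2.2.** *The class $c(f)=c(\mathbb C(t,x))$ does not depend on $x$. It equals $c(F_0)$ for every plane $F_0$ which contains $t$ and has genus 0 over $\mathbb C(t)$.*

*Proof.* Let $x'$ be another function of degree 2. If $\mathbb C(t,x')\neq\mathbb C(t,x)$, then $t,x,x'$ generate $F$. The models $(t,x,x')$ and $(t,x',x)$ represent the two classes and differ by a permutation of coordinates. The second assertion follows from Tsen's theorem. ∎

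By construction $c(wf)=c(f)$ for $w\in W(S)$, and $c(\sigma f)=\sigma c(f)$ for $\sigma\in\operatorname{Aut}(X)$.

**Lemma 2.3.** *If $f,f'\in\mathcal E$ and $f\cdot f'=2$, then $c(f)=c(f')$.*

*Proof.* Applying an element of $W(S)$ to both vectors, we may assume that $f$ is nef. Then $f\cdot\bar f'\le2$. By (3), either $\bar f'=f$ or $f\cdot\bar f'=2$. In the second case the parameters $t,t'$ of the two pencils generate a plane, which defines both $c(f)$ and $c(f')$. ∎

**Lemma 2.4.** *Let $D=h-Z$ be as in (2), and let $r$ be a root orthogonal to $D$. Then $f=D-r$ belongs to $\mathcal E$ and $c(Q)=c(f)$.*

*Proof.* Choose affine coordinates in which the projection is $(x,y,z)\mapsto(x,y)$. Then $c(Q)=c(F_0)$, where $F_0=\mathbb C(x,y)$.

We have $f^2=0$ and $f\cdot D=2$. Since $|D|$ has no base points and $D^2>0$, its degree on the fibres of any elliptic pencil is at least 2. By (3), $f$ is primitive and $\bar f\cdot D=2$. A general member of $|\bar f|$ is therefore mapped with degree 2 onto a line, and is preserved by the covering involution. So the parameter $t$ lies in $F_0$, and $F_0$ has genus 0 over $\mathbb C(t)$. Apply Lemma 2.2. ∎

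In particular, if $N,N'$ are the exceptional curves over two nodes of $Q$, then
$$c(Q)=c(h-N-N').\tag{2.1}$$

We call $Q$ *admissible* if it has at least two singular points, or a singular point not of type $A_1$ or $A_2$, or contains two skew lines.

**Lemma 2.5.** *If $Q$ is admissible, then $c(Q)=c(f)$ for some $f\in\mathcal E$.*

*Proof.* In the first two cases some exceptional curve is orthogonal to the fundamental cycle $Z$ of a singular point, and Lemma 2.4 applies.

Suppose that $Q$ contains the lines $x_0=x_1=0$ and $x_2=x_3=0$. Put $t=x_0/x_1$, $x=x_2/x_3$, $z=x_1/x_3$. The model $(t,x,z)$ has class $c(Q)$. A general transversal of the two lines meets $Q$ in two further points, so $\mathbb C(t,x)$ is a plane. The fibres of $t$ are plane cubics. Since $X$ is not uniruled, they form an elliptic pencil, on which $x$ has degree 2. ∎

## 3. Neighbors

Consider the following condition on the Picard lattice:
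$$S_p\ \text{ contains }\ U_p\perp U_p\ \text{ for every prime }p.\tag{3.1}$$
It forces $\rho\ge5$, since there is no even unimodular lattice of signature $(1,3)$.

**Lemma 3.1.** *Condition (3.1) holds if $\rho\ge13$.*

*Proof.* Put $q(x)=x^2/2$. The space $\bar S=S/pS$ embeds in the split quadratic space $H^2(X,\mathbb F_p)$ of dimension 22. By Hensel's lemma it suffices to find two orthogonal hyperbolic planes in $\bar S$.

The radical $R=\bar S\cap\bar S^\perp$ has dimension at most $22-\rho$. Hence a complement $C$ of $R$ in $\bar S$ is non-degenerate of dimension at least 4. If $\dim C\ge5$, its Witt index is at least 2. Otherwise $\rho=13$, $\dim R=9$ and $\bar S=R^\perp$. If $q$ vanishes on $R$, then $C\cong R^\perp/R$ is split. If not, then $p=2$ and $q(r)=1$ for some $r\in R$. Take a symplectic basis of $C$ and add $r$ to those of its members which have $q=1$. The new vectors span two orthogonal hyperbolic planes. ∎

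For the rest of this section we assume (3.1).

**Lemma 3.2.** *For every $f\in\mathcal E\setminus\mathcal J$ there exists $f'\in\mathcal J$ with $f\cdot f'=2$.*

*Proof.* We have $f\cdot S=2\mathbb Z$, so $\lambda(x)=\frac12 f\cdot x$ is a non-zero linear form on $S/2S$. Write $S/2S=\bar U\perp C$ with $\bar U$ a hyperbolic plane. We claim that some $\bar x$ with non-zero component in $\bar U$ satisfies $\lambda(\bar x)=1$ and $q(\bar x)=0$. If $\lambda|_{\bar U}\ne0$, take one of the two isotropic generators of $\bar U$. Otherwise take $y\in C$ with $\lambda(y)=1$, and add a non-zero $u\in\bar U$ with $q(u)=q(y)$.

Lift $\bar x$ to $x\in S$ with $f\cdot x=2$. Then $f'=x-\frac{x^2}{4}f$ is an isotropic vector of $S$ with $f\cdot f'=2$, and $f'\cdot S$ contains an odd number. ∎

A *marked lattice* is an even lattice $K$ together with an isomorphism $A(K)\to A(S)$. We use the same term over $\mathbb Z_p$. For $f\in\mathcal J$ there is an isotropic $g\in S$ with $f\cdot g=1$, and
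$$S=(\mathbb Zf+\mathbb Zg)\perp K_f,\qquad K_f\cong f^\perp/\mathbb Zf.$$
Thus $K_f$ is a negative definite marked lattice. The marking does not depend on $g$.

**Lemma 3.3.** *Let $f,f'\in\mathcal J$. For every $p$ the marked lattices $(K_f)_p$ and $(K_{f'})_p$ are isomorphic and contain $U_p$.*

*Proof.* In view of (3.1), it is enough to show that any two isotropic vectors $f,f'\in S_p$ with $f\cdot S_p=f'\cdot S_p=\mathbb Z_p$ are related by an isometry acting trivially on $A(S_p)$.

If $f\cdot f'$ is a unit, the reflection in $f-f'$ is such an isometry. Otherwise split $S_p=(\mathbb Z_pf+\mathbb Z_pg)\perp K$ and write $f'=af+bg+u$ with $p\mid b$. For $k\in K$ the vector $g_k=g+k-\frac{k^2}{2}f$ is isotropic, and
$$g_k\cdot f=1,\qquad g_k\cdot f'\equiv a+k\cdot u \pmod p.$$
Since $f'\cdot S_p=\mathbb Z_p$, the last number is a unit for some $k$. Two reflections now take $f$ to $g_k$ and $g_k$ to $f'$. ∎

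Two even lattices $K,K'$ in one quadratic space are *neighbors* if $K\cap K'$ has index 2 in both and $K+K'$ is not integral. Equivalently,
$$K'=\{k\in K:\ k\cdot v\text{ is even}\}+\mathbb Z\tfrac v2,\qquad v\in K\setminus2K^*,\quad v^2\equiv0\pmod 8.\tag{3.2}$$
Every class in $A(K)$ has a representative $k\in K^*$ with $k\cdot v$ even. This gives identifications
$$A(K)=(K^*\cap K'^*)/(K\cap K')=A(K').$$
Marked lattices are called neighbors if, in addition, their markings agree under these identifications. The same definitions apply over $\mathbb Z_2$.

**Lemma 3.4.** *Let $f\in\mathcal J$. Every marked neighbor of $K_f$ is isomorphic to $K_{f'}$ for some $f'\in\mathcal J$ with $f\cdot f'=2$.*

*Proof.* Let the neighbor $K'$ be given by (3.2). Put
$$f'=2g+v-\tfrac{v^2}{4}f,\qquad \psi(k)=k-\tfrac{k\cdot v}{2}f .$$
Then $f'^2=0$ and $f\cdot f'=2$. Since $v\notin 2K_f^*$, we have $f'\in\mathcal J$. The map $\psi$ induces an isometry from $K_f\otimes\mathbb Q$ onto $K_{f'}\otimes\mathbb Q$. It sends $K_f\cap K'$ into $S$, and
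$$\psi(\tfrac v2)-\tfrac12f'=-g-\tfrac{v^2}{8}f\in S.$$
So $\psi(K')\subset K_{f'}$, and equality holds because the determinants agree. If $k\in K_f^*$ and $k\cdot v$ is even, then $\psi(k)\equiv k$ modulo $S$. Hence $\psi$ preserves the marking. ∎

The next lemma is Kneser's connectedness argument [Kn], with the markings taken into account.

**Lemma 3.5.** *Let $f,f'\in\mathcal J$. Then $K_f$ is joined by a chain of marked neighbors to a marked lattice isomorphic to $K_{f'}$.*

*Proof.* By Lemma 3.3 and the Hasse–Minkowski theorem we may regard $K=K_f$ and $K'=K_{f'}$ as lattices in one rational space $V$, of dimension at least 3. There are $g_p\in O(V_p)$, almost all equal to 1, such that $g_pK_p=K'_p$ as marked lattices.

Let $O_p$ be the stabilizer of the marked lattice $K_p$. It is an open subgroup of $O(V_p)$. Write $K_p=(\mathbb Z_pe+\mathbb Z_pe')\perp K^0$, where $e,e'$ is a hyperbolic pair. The reflections in $e+ue'$, $u\in\mathbb Z_p^\times$, belong to $O_p$. Multiplying $g_p$ on the right by them, we can make $\det g_p=1$ and change the spinor norm of $g_p$ by any unit. Also every positive rational number is the spinor norm of an element of $SO(V)$ ([OM], 101:8). After moving $K'$ by such an element, we may therefore assume that all $g_p$ have determinant 1 and trivial spinor norm.

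The space $V_2$ is isotropic. By strong approximation ([OM], 104:4) there exists $\gamma\in SO(V)$ of trivial spinor norm with $\gamma^{-1}g_p\in O_p$ for all odd $p$. Replace $K'$ by $\gamma^{-1}K'$. Then $K'_p=K_p$ as marked lattices for all odd $p$, and $K'_2=g_2K_2$ with $g_2$ in the spinor kernel of $SO(V_2)$.

Now take $p=2$. Let $G$ be the set of $g\in O(V_2)$ such that $gK_2$ is joined to $K_2$ by a chain of marked neighbors. Being joined is an $O(V_2)$-invariant equivalence relation, so $G$ is a subgroup containing $O_2$. It contains the isometry
$$\mu:\quad e\mapsto \tfrac12e,\quad e'\mapsto2e',\quad \mu|_{K^0}=\mathrm{id},$$
because $\mu K_2$ is the marked neighbor given by $v=e$. For $x\in K^0$ the Eichler transformation
$$E(e,x):\ y\mapsto y+(y\cdot e)x-(y\cdot x)e-\tfrac{x^2}{2}(y\cdot e)e$$
lies in $O_2$, and so does $E(e',x)$. We have
$$\mu E(e,x)\mu^{-1}=E(e,x/2),\qquad \mu^{-1}E(e',x)\mu=E(e',x/2).$$
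Hence $G$ contains $E(e,x)$ and $E(e',x)$ for all $x\in K^0\otimes\mathbb Q_2$. These transformations generate the spinor kernel of $SO(V_2)$ (see [Ei]), so $g_2\in G$. The resulting chain of 2-adic lattices, together with the marked lattices $K_p$ at odd primes, defines the required chain in $V$. ∎

## 4. Cremona equivalence

**Theorem 4.1.** *Let $X$ be a K3 surface of Picard number at least 13, or, more generally, one satisfying (3.1). Then $\operatorname{Aut}(X)$ acts transitively on the classes $c(f)$, $f\in\mathcal E$. Any two admissible quartic surfaces birational to $X$ are Cremona equivalent.*

*Proof.* Let $f,f'\in\mathcal E$. By Lemmas 3.2 and 2.3 we may assume that $f,f'\in\mathcal J$. Lemmas 3.5 and 3.4 give a sequence $f=f_0,\dots,f_n$ in $\mathcal J$ with $f_i\cdot f_{i+1}=2$, and a marked isomorphism $K_{f_n}\cong K_{f'}$. By Lemma 2.3, $c(f_n)=c(f)$.

The marked isomorphism extends to an isometry of $S$ which sends $f_n$ to $f'$. This isometry preserves the positive cone and acts trivially on $A(S)$. By (4), $f'=w\sigma f_n$ with $w\in W(S)$ and $\sigma\in\operatorname{Aut}(X)$. Thus $c(f')=\sigma c(f)$. The last assertion follows from Lemma 2.5. ∎

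A quartic with total Milnor number at least 12 is admissible and has $\rho\geq 13$. So we obtain

**Corollary 4.2.** *Two quartic surfaces with rational double points and total Milnor number at least 12 are Cremona equivalent if and only if they are birationally isomorphic. In particular, this holds for all Kummer quartics.*

**Remark 4.3.** Admissibility cannot be omitted, whatever the Picard number. To see this we specialize an example of the kind given in [Og2].

Let $X$ be very general with Picard lattice spanned by nef classes $h,h'$, where $h^2=h'^2=4$ and $h\cdot h'=40$. There are no roots and no isotropic vectors, so $h,h'$ embed $X$ as smooth quartics $Q,Q'$. They are not projectively equivalent, since automorphisms act on $A(S)$ by $\pm1$, while $h/4\ne\pm h'/4$ in $A(S)$. A curve $C$ whose class is not proportional to $h$ satisfies $(h\cdot C)^2\ge1584$, so its degree is at least 16. The same holds for $h'$.

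Smoothness, projective inequivalence and the absence of such curves of degree less than 16 persist on a Zariski open subset of the family. This subset contains surfaces of every Picard number from 2 to 20. By Takahashi's theorem ([Ta], see [Og2]), a non-linear Cremona transformation between smooth quartics requires a curve of degree less than 16 whose class is not proportional to the hyperplane class. So none of these pairs $Q,Q'$ is Cremona equivalent.

## 5. The Picard lattices of Kummer and Hessian surfaces

From now on $X$ is the minimal resolution of one of the following quartics.

(K) The Kummer quartic of a very general curve of genus 2. Here $\rho=17$ and $A(S)\cong(\mathbb Z/2)^4\oplus\mathbb Z/4$.

(H) The Hessian of a very general cubic surface. Here $\rho=16$ and $A(S)\cong(\mathbb Z/2)^4\oplus\mathbb Z/3$.

In both cases $S$ embeds primitively in the even unimodular lattice $II^{1,25}$ ([Ko]; [DK], Lemma 7.1). The next lemma shows in particular that $X$ has no smooth quartic model. Its proof uses the residue pairing of Borcherds [Bo].

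**Lemma 5.1.** *Every $d\in S$ with $d^2=2$ or $4$ is orthogonal to a root of $S$.*

*Proof.* Let $\Lambda$ be the orthogonal complement of $d$ in $S$, with the sign of the form reversed. It has rank $n=16$ or $15$ and determinant at most 256. Let $M$ be the orthogonal complement of $\Lambda(-1)$ in $II^{1,25}\perp U$. It has signature $(2,26-n)$, and $A(M)=A(\Lambda)$. Put $k=14-n/2$.

By [BK], the Eisenstein series of weight $k$ for the dual Weil representation of $M$ is
$$\mathfrak e_0-\sum_{\gamma,\ m>0}b(\gamma,m)q^m\mathfrak e_\gamma,\qquad b(\gamma,m)=\frac{(2\pi)^km^{k-1}}{\Gamma(k)\sqrt{\det\Lambda}}\prod_p\delta_p(\gamma,m)\ \ge0.$$
Here $\delta_p(\gamma,m)$ is the $p$-adic density of solutions of $-x^2/2=m$ in $\gamma+M$. Pair this series with $\Theta_\Lambda/\Delta$, where $\Theta_\Lambda$ is the vector-valued theta series of $\Lambda$ and $1/\Delta=q^{-1}+24+\cdots$. The result is a weakly holomorphic form of weight 2 for $SL_2(\mathbb Z)$, so its constant term vanishes. If $\nu$ is the number of vectors of norm 2 in $\Lambda$, this gives
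$$24+\nu=\sum_{x\in\Lambda^*,\ x^2<2}b\bigl(x,1-\tfrac{x^2}{2}\bigr)\ \ge\ b(0,1).\tag{5.1}$$

The 2-part of $A(\Lambda)$ has at most 6 generators, and its odd part is that of $A(S)$. Hence $M_p$ has a unimodular orthogonal summand of rank $2s$, with $s=3$ for $p=2$ and $s=6$ for odd $p$. Modulo $p$, the quadratic form on this summand takes each value on at least $p^{2s-1}-(p-1)p^{s-1}-1$ non-zero vectors. Fixing the other component and applying Hensel's lemma, we get
$$\delta_p(0,1)\ge1-(p-1)p^{-s}-p^{1-2s}.$$
Thus $\delta_2\ge27/32$ and $\prod_{p>2}\delta_p\ge\prod_{p>2}(1-p^{-5})>0.99$. For $k=6$ and $k=13/2$ we have $(2\pi)^k/\Gamma(k)>512$. Therefore
$$b(0,1)>\frac{512}{16}\cdot\frac{27}{32}\cdot0.99>24,$$
and (5.1) gives $\nu>0$. ∎

## 6. Automorphisms of Kummer and Hessian surfaces

We first recall some classical facts about the Kummer quartic $Q$ (see [Ko] and [DK], §4). Its exceptional curves $N_\alpha$ are indexed by $\mathbb F_2^4$. Each of the sixteen tropes $T$ passes through six nodes, and $2T=h-\sum N_\alpha$, where the sum is over these nodes. Two tropes have two nodes in common. For every affine hyperplane $O\subset\mathbb F_2^4$ the class $\frac12\sum_{\alpha\in O}N_\alpha$ belongs to $S$.

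A Weber hexad $\Omega$ is a translate of a set $\{a,b,a+b,c,d,c+d\}$, for a suitable basis $a,b,c,d$ of $\mathbb F_2^4$. By a theorem of Hutchinson [Hu], the class
$$\eta=2h-\sum_{\alpha\in\Omega}N_\alpha$$
maps $X$ birationally onto a Hessian quartic $Q_\Omega$. The ten curves $N_\alpha$, $\alpha\notin\Omega$, are contracted to its nodes. A Hessian quartic is given by $\sum x_i=\sum 1/(a_ix_i)=0$ in $\mathbb P^4$, and carries the Enriques involution $x_i\mapsto1/(a_ix_i)$. In the coordinates $x_1,\dots,x_4$ this involution is the restriction of a cubic Cremona transformation.

By the theorem of Kondō [Ko], in the form given by Ohashi [Oh], the group $\operatorname{Aut}(X)$ is generated by:

(i) the translations, which are projective automorphisms of $Q$;

(ii) the involutions defined by the projections from the nodes;

(iii) the Hutchinson–Göpel involutions, which are restrictions of cubic Cremona transformations;

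(iv) a switch $\sigma$, which interchanges the sixteen curves $N_\alpha$ with the sixteen tropes;

(v) the Hutchinson–Weber involutions, that is, the Enriques involutions of the quartics $Q_\Omega$.

The correlations, which also appear in their list, are the conjugates of (ii) by $\sigma$.

**Proposition 6.1.** *In case (K) the group $\operatorname{Aut}(X)$ fixes $c(Q)$.*

*Proof.* This is clear for (i) and (iii). An involution (ii) fixes the plane $F_0$ of the projection, and $c(F_0)=c(Q)$.

Let $O$ be any set of eight nodes such that $e_O=h-\frac12\sum_{\alpha\in O}N_\alpha$ belongs to $S$. Then $e_O^2=0$, $e_O\cdot h=4$, and $e_O\cdot N_\alpha=1$ for $\alpha\in O$. So $e_O\in\mathcal J$, and $e_O\cdot(h-N_\alpha-N_\beta)=2$ for distinct $\alpha,\beta\in O$. By (2.1) and Lemma 2.3,
$$c(e_O)=c(Q).\tag{6.1}$$

Let $T,T'$ be two tropes with common nodes $\alpha,\beta$. The class $T+T'+N_\alpha+N_\beta$ equals $e_O$, where $O$ consists of the other eight nodes on $T\cup T'$. The switch takes this cycle of four curves to a cycle of the same kind. By (6.1) it fixes $c(Q)$.

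Let $\Omega$ be a Weber hexad. Let $O$ be the corresponding translate of the hyperplane spanned by $a,b,c$. It contains exactly four points of $\Omega$, so $e_O\cdot\eta=4$. For distinct $\alpha,\beta\in O\setminus\Omega$ we get
$$e_O\cdot(\eta-N_\alpha-N_\beta)=2.$$
Applying (2.1) to $Q_\Omega$, and then Lemma 2.3 and (6.1), we find $c(Q_\Omega)=c(Q)$. The Enriques involution of $Q_\Omega$ fixes $c(Q_\Omega)$. This settles (v). ∎

**Proposition 6.2.** *In case (H) the group $\operatorname{Aut}(X)$ fixes the class $c(Q)$ of the Hessian quartic.*

*Proof.* By the theorem of Dolgachev and Keum ([DK], Theorem 8.8), the group is generated by the Enriques involution, the ten projection involutions, and the inversion maps of certain elliptic pencils $|f|$. Each of these pencils is cut out by a pencil of quadric cones with vertex at a node ([DK], §5, types 2 and 3).

The generators of the first two kinds fix $c(Q)$, as above. Let $F_0$ be the plane of the projection from the vertex of the cones. The parameter $t$ of $|f|$ lies in $F_0$ and defines a pencil of conics in $\mathbb P^2$. By Lemma 2.2, $c(f)=c(F_0)=c(Q)$. The inversion map preserves $f$, and hence fixes this class. ∎

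**Theorem 6.3.** *Let $Q_1,Q_2$ be quartic surfaces birational to a very general Kummer quartic, or to the Hessian of a very general cubic surface. Then every birational map $Q_1\dashrightarrow Q_2$ is induced by a Cremona transformation of $\mathbb P^3$.*

*Proof.* Use the given map to identify the minimal resolutions of $Q_1$ and $Q_2$ with the same surface $X$. We have to show that $c(Q_1)=c(Q_2)$.

By Lemma 5.1 with $d=h$, each $Q_i$ has a singular point. By the same lemma with $d=h-Z$, and by Lemma 2.4, we have $c(Q_i)=c(f_i)$ for some $f_i\in\mathcal E$. By Theorem 4.1 and (2.1), the classes $c(f)$ form a single orbit of $\operatorname{Aut}(X)$, and this orbit contains $c(Q)$. By Propositions 6.1 and 6.2 it consists of $c(Q)$ alone. ∎
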